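\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{old}{Theorem}
\renewcommand{\theold}{\Alph{old}}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ee}{\mathrm{e}}

\title{Short proofs of the Cooper--Dutta--Mubayi bounds\\
on the number of independent sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cooper, Dutta and Mubayi proved that a lower bound on the independence number
throughout a hereditary class of hypergraphs forces many independent sets.
Combining this with theorems of Shearer and of Duke, Lefmann and R\"odl, they
bounded the number of independent sets in triangle-free graphs and in linear
hypergraphs. We prove a stronger form of their general theorem in a dozen lines,
using only Markov's inequality. We then prove both applications from scratch, by
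one short induction that removes an arbitrary vertex. The proofs use no
concentration inequality and quote no bound on the independence number.
\end{abstract}

\section{Introduction}

Hypergraphs are finite, and every edge has at least two vertices. A vertex set is
\emph{independent} if it contains no edge. We write $i(H)$ for the number of
independent sets of $H$, including the empty set, $\alpha(H)$ for their largest
size, and $|H|$ for the number of vertices. A hypergraph is \emph{linear} if any
two edges share at most one vertex. A \emph{triangle} consists of three distinct
vertices $a,b,c$, its \emph{corners}, and three distinct edges containing
$\{a,b\}$, $\{b,c\}$ and $\{c,a\}$ respectively.

Let $k\ge1$ and let $f\colon(0,\infty)\to[0,\infty)$ be non-decreasing. Consider a
class $\mathcal P$ of $(k+1)$-uniform hypergraphs, closed under taking induced
subhypergraphs, such that for all $s>0$,
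\begin{equation}\label{hyp}
\alpha(F)\ge \frac{|F|}{s^{1/k}}\,f(s)
\quad\text{whenever $F\in\mathcal P$ has average degree at most $s$.}
\end{equation}
(Assuming $f\ge0$ is harmless, since \eqref{hyp} for $f$ implies \eqref{hyp} for
$\max\{f,0\}$.) The main theorem of Cooper, Dutta and Mubayi and its two
applications are as follows.

\begin{old}[{\cite[Theorem 4]{CDM}}]\label{A}
Assume \eqref{hyp}, let $0<\epsilon<4/(k+1)$, and let $n$ be sufficiently large.
If $H\in\mathcal P$ has $n$ vertices and average degree at most $t$, where
$1\le t<n^k$, then
\[
\ln i(H)\ge(1-n^{-\epsilon/21})\,\theta\,\frac{n}{t^{1/k}}\,f(t^{1-k\theta})\ln t,
\]
where $\theta=\frac1{k+1}$ if $H$ is linear and $\theta=\frac{1-\epsilon}{k(2k+1)}$
otherwise.
\end{old}

\begin{old}[{\cite[Theorem 1]{CDM}}]\label{B}
A triangle-free graph $G$ with $n$ vertices and average degree $t\ge1$ satisfies
$i(G)\ge2^t$ and
\[
\ln i(G)\ge(1-n^{-1/12})\,\frac{n\ln t}{2t}\Bigl(\frac12\ln t-1\Bigr).
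\]
Every triangle-free graph $G$ on $n$ vertices satisfies
$\ln i(G)\ge(\frac14-o(1))\sqrt{n\ln2}\,\ln n$.
\end{old}

\begin{old}[{\cite[Theorem 3]{CDM}}]\label{C}
For each $k\ge2$ there is $c_k>0$ such that every linear $(k+1)$-uniform
hypergraph $H$ with $n$ vertices and average degree $t\ge1$ satisfies
\[
\ln i(H)\ge c_k\,\frac{n}{t^{1/k}}\,(\ln t)^{1+1/k}.
\]
\end{old}

The condition $t\ge1$ is implicit in \cite{CDM}. Without it, Theorem~\ref{B} fails
for one edge plus many isolated vertices. Theorem~\ref{C} is printed there for
$k\ge1$, but $k=1$ must be excluded: the graph $K_{t+1}$ is linear and has only
$t+2$ independent sets. The separate upper-bound construction
\cite[Theorem 2]{CDM} is not considered here.

\subsection*{Previous proofs}

The only earlier proof of Theorem~\ref{A} that I know is the original one, which
develops a sampling idea of Asratian and Kuzjurin \cite{AK}. It splits into cases
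according to the maximum degree. It uses the Chernoff bound, the Kim--Vu
inequality for linear hypergraphs, and the Alon--Kim--Spencer inequality for the
others. Theorems~\ref{B} and~\ref{C} are then deduced from the bounds on $\alpha$
due to Shearer \cite{She} and to Duke, Lefmann and R\"odl \cite{DLR}. The latter
rests on the theorem of Ajtai, Koml\'os, Pintz, Spencer and Szemer\'edi
\cite{AKPSS}. Newer proofs and refinements of that theorem appear in
\cite{VW,YZ,DLMVY}.

Theorem~\ref{B} improved a bound of Cooper and Mubayi \cite{CM}, and has itself
been improved. Davies, Jenssen, Perkins and Roberts \cite{DJPR} proved the
asymptotically sharp bound $\ln i(G)\ge(\frac12-o(1))\frac nt\ln^2t$ for
\emph{maximum} degree $t$, and gained a factor $\sqrt2$ in the last assertion of
Theorem~\ref{B}. Buys, van den Heuvel and Kang \cite{BHK} obtained the constant
$\frac12$ for average degree. They reduce the problem, by Shearer's induction, to
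a nonlinear differential inequality, and verify it for a function built from the
Lambert $W$-function. Davies \cite{Dav} recently proved multivariate and
degree-sequence bounds for locally sparse graphs, also by induction.

\subsection*{What is new}

We derive Theorems~\ref{A}--\ref{C} from two statements, whose proofs are
independent of each other.

\begin{thm}\label{transfer}
Assume \eqref{hyp}. If $H\in\mathcal P$ has $n\ge1$ vertices and average degree at
most $t$, where $t>0$, then for every $0<p<1$,
\[
\ln i(H)\ge\Bigl(1-\frac6{\sqrt{pn}}\Bigr)\frac n{t^{1/k}}\,f(tp^k)\,\ln\frac1p .
\]
\end{thm}

This contains Theorem~\ref{A}, with a smaller error term, and shows that the bound
stated there for linear hypergraphs holds without linearity. The proof in
\cite{CDM} shows that almost every random sample contains a large independent set,
which requires concentration. We instead destroy all the large independent sets in
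a single sample, and first moments suffice to find that sample.

\begin{thm}\label{weighted}
Let $H=(V,E)$ be a linear triangle-free hypergraph, not necessarily uniform. For
all positive weights $(x_u)_{u\in V}$,
\[
\ln i(H)\ \ge\ \sum_{u\in V}x_u\ln\frac1{x_u}\ -\ \sum_{e\in E}\ \prod_{u\in e}x_u .
\]
\end{thm}

Theorem~\ref{B} follows by substituting constant weights. Theorem~\ref{C} follows
in the same way after deleting triangles, with $c_k=1/(720k)$. So this one
induction replaces Theorem~\ref{A} and the results of \cite{She,AKPSS,DLR} in both
applications. It needs no averaging over vertices, differential inequality or
special function.

To my knowledge, Theorem~\ref{transfer} and the hypergraph case of
Theorem~\ref{weighted} are new. I claim no new bound for graphs. There
Theorem~\ref{weighted} is a simple relative of the multivariate bounds of
\cite{Dav}, and its constant-weight case follows from the average-degree bound in
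that paper.

Several ideas are borrowed. Sampling and then deleting a vertex from each large
independent set is familiar from Ramsey constructions \cite{MV}. The reweighting in
Section~\ref{sec:ind} is one step of a random process of Martinsson and Steiner
\cite{MS}, which Yu and Zhang \cite{YZ} extended to hypergraphs. Those papers use
it to bound inclusion probabilities. Tracking the entropy of vertex weights goes
back to Johansson (see \cite[Chapter 13]{MR}), and an entropy estimate for the
graph process appears in \cite{Bip}. Removing short cycles by sampling is the idea
of \cite{DLR}. No result of these papers is assumed below.

\section{The general theorem}

\begin{proof}[Proof of Theorem~\ref{transfer}]
Put $\delta=(pn)^{-1/2}$. We may assume $\delta<1/6$. Define $a\ge0$ by
$i(H)=p^{-a}$.

Let $S$ be a uniformly random set of $\lfloor pn\rfloor$ vertices. It contains any
given $j$-set with probability at most $p^j$. Let $D$ be the degree sum of $H[S]$,
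and let $Y$ be the number of independent subsets of $S$ with more than $a$
vertices. Then $\E D\le ntp^{k+1}$ and $\E Y\le i(H)p^a=1$. By Markov's
inequality,
\[
\Pr\Bigl(D>\frac{ntp^{k+1}}{1-\delta}\Bigr)<1-\delta
\qquad\text{and}\qquad
\Pr\Bigl(Y>\frac1\delta\Bigr)<\delta .
\]
Fix an $S$ for which neither event occurs, and delete one vertex from each of the
$Y$ sets. The remaining vertices induce a hypergraph $F\in\mathcal P$ with
$\alpha(F)\le a$ and
\[
|F|\ge pn-1-1/\delta\ge(1-2\delta)pn .
\]
Its average degree is at most $D/|F|\le s:=tp^k/(1-2\delta)^2$. By \eqref{hyp} and
the monotonicity of $f$,
\[
\frac{\ln i(H)}{\ln(1/p)}=a\ge\frac{|F|}{s^{1/k}}f(s)
\ge(1-2\delta)^{1+2/k}\frac n{t^{1/k}}f(tp^k)
\ge(1-6\delta)\frac n{t^{1/k}}f(tp^k).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
The claim is trivial if $t=1$ or $\theta\le0$. Otherwise apply
Theorem~\ref{transfer} with $p=t^{-\theta}$. In both cases $\theta\le1/(k+1)$, so
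$t<n^k$ gives $pn\ge n^{1/(k+1)}$. For $n\ge6^{4k+4}$ we therefore have
$6/\sqrt{pn}\le n^{-1/(4k+4)}\le n^{-\epsilon/21}$.
\end{proof}

\section{The weighted inequality}\label{sec:ind}

Write $\phi(y)=y\ln(1/y)$, and recall that $\phi\le1/\ee$. We need the inequality
\begin{equation}\label{scalar}
\phi(\ee^{-y})+\phi(1-\ee^{-y})\ge\phi(y)\qquad(y>0).
\end{equation}
For $y\ge1$ the left side is positive and the right side is not. For $y<1$ the
first term is $y\ee^{-y}\ge y/\ee\ge y\phi(y)$, and the second is at least
$(1-y)\phi(y)$ because $y(1-y)\le1-\ee^{-y}\le y$.

\begin{proof}[Proof of Theorem~\ref{weighted}]
Put $x_e=\prod_{u\in e}x_u$ and $\Phi=\sum_u\phi(x_u)-\sum_e x_e$. We prove
$\ln i(H)\ge\Phi$ by induction on $|V|$. Both sides vanish if $V$ is empty.
Otherwise pick any vertex $v$, and let
\[
N=\{u:\{u,v\}\in E\},\qquad q=\ee^{-x_v}.
\]
Define two smaller weighted hypergraphs.
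\begin{itemize}
\item $H_0$ is induced on $V\setminus\{v\}$. The weights on $N$ are divided by $q$,
and the others are unchanged.
\item $H_1$ has vertex set $V\setminus(N\cup\{v\})$, with unchanged weights. Its
edges are the sets $e\setminus\{v\}$ with $e\in E$ and $e\cap N=\emptyset$. These
have size at least two, by the definition of $N$.
\end{itemize}
Both are linear and triangle-free, since edges have only been deleted or shrunk.
The independent sets of $H$ avoiding $v$ are those of $H_0$, and those containing
$v$ are obtained by adding $v$ to the independent sets of $H_1$. So
$i(H)=i(H_0)+i(H_1)$.

Let $\Phi_0,\Phi_1$ be the values of $\Phi$ for $H_0,H_1$. Concavity of the
logarithm, followed by \eqref{scalar} and the induction hypothesis, gives
\[
\ln i(H)\ \ge\ q\ln\frac{i(H_0)}q+(1-q)\ln\frac{i(H_1)}{1-q}
\ \ge\ \phi(x_v)+q\Phi_0+(1-q)\Phi_1 .
\]
We compare $q\Phi_0+(1-q)\Phi_1$ with $\Phi-\phi(x_v)$ term by term.
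\begin{enumerate}
\item A vertex or edge disjoint from $N\cup\{v\}$ has the same term in $\Phi_0$,
$\Phi_1$ and $\Phi$.
\item A vertex $u\in N$ occurs only in $H_0$. It contributes
$q\,\phi(x_u/q)=\phi(x_u)-x_ux_v$, which is exactly the sum of the terms of $u$ and
of the edge $\{u,v\}$ in $\Phi$.
\item An edge $e$ that avoids $v$ and meets $N$ occurs only in $H_0$. It meets $N$
exactly once, since $H$ has no triangle. So it contributes $-q(x_e/q)=-x_e$.
\item An edge $e\ni v$ with $|e|\ge3$ misses $N$, by linearity. It occurs only in
$H_1$, as $e\setminus\{v\}$, and contributes $-(1-q)x_e/x_v\ge-x_e$.
\end{enumerate}
This accounts for every term, so $\ln i(H)\ge\Phi$.
\end{proof}

\section{Triangle-free graphs}

The following corollary implies Theorem~\ref{B}. Here and in the next section we
use the bound $\ln y\le y/2$, valid for all $y>0$.

\begin{cor}
Let $G$ be a triangle-free graph with $n\ge1$ vertices and average degree $t$. Then
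\[
i(G)\ge2^t,\qquad
\ln i(G)\ge\frac{n\ln^2t}{4t}\quad\text{if $t\ge1$},\qquad
\ln i(G)\ge\frac14\sqrt{n\ln4}\,\ln\frac n{\ln4}.
\]
\end{cor}

\begin{proof}
Some vertex has at least $t$ neighbours, and they form an independent set. This
gives the first bound. Theorem~\ref{weighted}, with all weights equal to $x$, gives
\[
\ln i(G)\ge nx\ln\frac1x-\frac{ntx^2}2 .
\]
For the second bound we may assume $t>1$. Take $x=\frac{\ln t}{2t}$. Then
$\ln\frac1x=\ln t-\ln\frac{\ln t}2\ge\frac34\ln t$ and $\frac{tx}2=\frac14\ln t$,
so $\ln i(G)\ge\frac12nx\ln t$.

For the third take $x=\sqrt{(\ln4)/n}$. Then $ntx^2/2=t\ln2\le\ln i(G)$, so
$2\ln i(G)\ge nx\ln\frac1x$.
\end{proof}

\section{Linear hypergraphs}

The next corollary is Theorem~\ref{C} with an explicit constant.

\begin{cor}
Let $k\ge2$ and $t\ge1$. A linear $(k+1)$-uniform hypergraph $H$ with $n$ vertices
and average degree at most $t$ satisfies
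\[
\ln i(H)\ge\frac1{720k}\,\frac n{t^{1/k}}\,(\ln t)^{1+1/k}.
\]
\end{cor}

\begin{proof}
We may assume $t>1$. Put
\[
T=t^{(k-1)/(3k-1)},\qquad
p=\frac14\Bigl(\frac Tt\Bigr)^{1/k}=\frac14\,t^{-2/(3k-1)},\qquad
x=\Bigl(\frac{\ln T}T\Bigr)^{1/k}.
\]
Then $\ln\frac1x\ge\frac1{2k}\ln T>0$ and $t(px)^k=4^{-k}\ln T$.

Let $U$ be the set of vertices of degree at most $2t$, so that $|U|\ge n/2$. By
linearity, a triangle covers exactly $3k$ vertices, and is determined by one
corner, its two edges through that corner, and a further corner in each of them.
Hence $H[U]$ has at most $2t^2k^2|U|$ triangles.

Keep each vertex of $U$ independently with probability $p$, and then delete one
vertex from each surviving triangle. The remaining vertices induce a linear
triangle-free hypergraph $F$. Its expected number of edges is at most
$p^{k+1}nt/(k+1)$, and
\[
\E|F|\ge|U|\bigl(p-2t^2k^2p^{3k}\bigr)=|U|\,p\,\bigl(1-2k^24^{1-3k}\bigr)
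\ge\frac{np}4 .
\]
Always $i(H)\ge i(F)$. Apply Theorem~\ref{weighted} to $F$ with all weights equal
to $x$, and take expectations:
\[
\ln i(H)\ge npx\Bigl(\frac14\ln\frac1x-\frac{t(px)^k}{k+1}\Bigr)
\ge npx\Bigl(\frac1{8k}-\frac1{16k}\Bigr)\ln T
=\frac{n\,(\ln T)^{1+1/k}}{64k\,t^{1/k}} .
\]
Finally, $\ln T\ge\frac15\ln t$ and $64\cdot5^{3/2}<720$.
\end{proof}

\paragraph{Remark.}
If $H$ is linear, $(k+1)$-uniform and already triangle-free, no sampling is needed.
For any $k\ge1$ and average degree at most $t$, where $t>1$, the constant weight
$x=(\frac{\ln t}{kt})^{1/k}$ in Theorem~\ref{weighted} gives
\[
\ln i(H)\ge n\Bigl(\frac{\ln t}{kt}\Bigr)^{1/k}
\Bigl(\frac{\ln t}{k+1}-\frac1k\ln\frac{\ln t}k\Bigr).
\]
For $k=1$ this is $(\frac12-o(1))\frac nt\ln^2t$, so the same induction also
recovers the sharp leading constant of \cite{DJPR,BHK}.

\end{document}
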